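\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\smallskip{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}

\title{\bf BROWN MEASURE OF $q$-ELLIPTIC OPERATORS:\\ THE SHARP EDGE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Brown measure \cite{Br} plays the role of the eigenvalue distribution for
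a non-normal operator in a finite von Neumann algebra. The main tool for
computing it is free independence. The Brown measure of a circular operator is
uniform on a disc, and that of an elliptic operator is uniform on an ellipse
\cite{HL,BL}, so the density jumps at the boundary. Such sharp edges were
later found for operator-valued circular elements and for the free circular
Brownian motion \cite{AK,EJ}. General polynomials in free semicircular
variables are treated in \cite{Mi,CK}.

The $q$-circular operator of J. Mingo and A. Nica \cite{MN} is not covered by
this theory. For $q\ne0$ its real and imaginary parts are not free, and it is
not $R$-diagonal. It is the double-scaling limit of the Sachdev--Ye--Kitaev
(SYK) Hamiltonian with complex couplings. For that Hamiltonian, with
interactions of order 3, 4 and 6, A. Garc\'\i a-Garc\'\i a, L. S\'a and
J. Verbaarschot \cite{GSV} observed numerically that the eigenvalue density
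ends at a sharp edge. The question considered here is whether the Brown
measure of the $q$-circular operator has such an edge, and what the height of
the jump is. To our knowledge the closest earlier results are the norm
estimates of M. Bo\.zejko \cite{Bo} and of T. Kemp and A. Miyagawa \cite{KM},
which yield the spectral radius.

We answer this question for all $-1<q<1$, and for the whole family of
$q$-elliptic operators, indexed by $0\le\tau<1$. The spectrum is the filled
ellipse bounded by the curve $z=w^{-1}+\tau w$, $|w|=1$ (Theorem
\ref{spectrum}). Near this curve the Brown measure has a density, real
analytic up to the boundary, which jumps there from zero to
\[
\frac{(q;q)_\infty^2\,|(q\tau w^2;q)_\infty|^2}{\pi\,(\tau^2;q)_\infty}
\]
(Theorem \ref{edge}). We also find the exact growth of the resolvent at the
edge (Theorem \ref{norm}). For small $|q|$ we show that the density is real
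analytic and positive on the entire ellipse (Theorem \ref{small}). For other
$q$ we do not determine the measure away from the edge. We work with the
limiting operator throughout and make no claim on the convergence of the
eigenvalues of SYK matrices.

Sections 2 to 4 prepare the proof. Its main step is to isolate the pole
through which the moments of the resolvent diverge at the edge. What remains
is analytic across the edge and can be continued into the spectrum. The
results taken from the literature are stated where they are used.

\section{$q$-elliptic operators}

Fix $-1<q<1$ and $0\le\tau<1$. We write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$
and $(q)_n=(q;q)_n$ for $0\le n\le\infty$, and we set $0^0=1$.

The following facts can be found in \cite{BS,BKS}. The $q$-Fock space is the
completion of $\C\Omega\oplus\bigoplus_{n\ge1}(\C^2)^{\otimes n}$ in the
scalar product, linear in the first argument,
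\[
\langle h_1\otimes\dots\otimes h_n,\,k_1\otimes\dots\otimes k_m\rangle
=\delta_{nm}\sum_{\sigma\in S_n}q^{\operatorname{inv}\sigma}
\prod_j\langle h_j,k_{\sigma(j)}\rangle .
\]
The creation operators $l(k)\xi=k\otimes\xi$ and $r(k)\xi=\xi\otimes k$ are
bounded, and
\[
l(k)^*\,h_1\otimes\dots\otimes h_n=\sum_jq^{j-1}\langle h_j,k\rangle\,
h_1\otimes\dots\otimes\widehat{h_j}\otimes\dots\otimes h_n .
\]
The formula for $r(k)^*$ has $q^{n-j}$ in place of $q^{j-1}$. The operators
$X(k)=l(k)+l(\bar k)^*$ generate a von Neumann algebra on which
$\varphi(T)=\langle T\Omega,\Omega\rangle$ is a faithful trace. One has
\begin{equation}\label{wick}
\varphi(X(h_1)\cdots X(h_n))=\sum_\pi q^{\crs\pi}
\prod_{\{i,j\}\in\pi}\langle h_i,\bar h_j\rangle,
\end{equation}
where $\pi$ runs over the pairings of $\{1,\dots,n\}$ and $\crs\pi$ is the
number of crossings.

The {\it $q$-elliptic operator} is
\[
c=X(h),\qquad h=\sqrt{(1-q)/2}\;\big(\sqrt{1+\tau},\;i\sqrt{1-\tau}\big).
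\]
Thus $\varphi(c^*c)=1-q$ and $\varphi(c^2)=(1-q)\tau$. For $\tau=0$, the
operator $c/\sqrt{1-q}$ is the standard $q$-circular operator.

Define polynomials $W_n$ by $W_{-1}=0$, $W_0=1$ and
\begin{equation}\label{rec}
zW_n(z)=W_{n+1}(z)+\tau(1-q^n)W_{n-1}(z).
\end{equation}
Then $W_n(c)\Omega=h^{\otimes n}$, so $W_n(c)$ is a Wick product, and
$\|h^{\otimes n}\|^2=(q)_n$. We need two known properties of Wick products.

The first is Bo\.zejko's inequality \cite{Bo}. If $T$ belongs to our algebra
and $T\Omega\in(\C^2)^{\otimes n}$, then $\|T\|\le C_q(n+1)\|T\Omega\|$, with
$C_q$ depending only on $q$. Hence
\begin{equation}\label{boz}
\|W_n(c)\|\le{\rm const}\cdot(n+1).
\end{equation}
The second is the Wick theorem of \cite{EP}. The trace of a product of factors
$W_n(c)$, $W_n(c^*)$ equals the sum (\ref{wick}) for the corresponding product
of $c^n$, $c^{*n}$, restricted to the pairings with no pair inside a single
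factor.

For $z\in\C$ and $\eps\ge0$ put
\[
U(z,\eps)=\varphi\big(\log(|z-c|^2+\eps^2)\big),\qquad |T|^2=T^*T .
\]
This function is real analytic for $\eps>0$, and it decreases to the
subharmonic function $U(z,0)$ as $\eps\downarrow0$. The {\it Brown measure}
of $c$ is $\mu=\frac1{4\pi}\Delta U(\cdot,0)$. It is a probability measure
supported in the spectrum of $c$ \cite{Br}.

\medskip

{\sc Remark.} Let $\Psi_I$ be the self-adjoint unitary products of $k$ out of
$N$ Majorana fermions. Let $J_I$ be independent centred complex Gaussian
variables with ${\mathbb E}|J_I|^2=1$, ${\mathbb E}J_I^2=\tau$. The real and
imaginary parts of $\binom Nk^{-1/2}\sum_IJ_I\Psi_I$ are independent SYK
Hamiltonians. If $k^2/N\to\gamma\in(0,\infty)$ and $k$ has fixed parity, then
by \cite{PS} the expected $*$-moments of this matrix tend to those of
$c/\sqrt{1-q}$, with $q=(-1)^ke^{-2\gamma}$. For the relation between Brown
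measures and eigenvalues of approximating matrices see \cite{Sn}.

\section{Resolvent and spectrum}

Let $\cE$ be the closed filled ellipse
\[
\frac{(\operatorname{Re}z)^2}{(1+\tau)^2}
+\frac{(\operatorname{Im}z)^2}{(1-\tau)^2}\le1 .
\]
The function $J(w)=w^{-1}+\tau w$ is univalent for $0<|w|<\tau^{-1/2}$. It maps
$0<|w|<1$ onto $\C\setminus\cE$, and the unit circle onto $\partial\cE$.

For $q=0$ the resolvent at $J(w)$ is $\sum_nw^{n+1}W_n(c)$. For general $q$ it
is a superposition of the generating functions
\[
E(w)=\sum_{n\ge0}\frac{w^n}{(q)_n}W_n(c),\qquad |w|<1,
\]
which converge in norm by (\ref{boz}). Set
\[
\beta(w)=w\,(q)_\infty(q\tau w^2;q)_\infty,\qquad
\alpha_m(w)=\frac{q^m}{(q)_m(q\tau w^2;q)_m}.
\]

\begin{proposition}\label{res}
For $0<|w|<1$ the operator $J(w)-c$ is invertible, and its inverse is
\begin{equation}\label{R}
R=\beta(w)\sum_{m\ge0}\alpha_m(w)E(q^mw).
\end{equation}
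\end{proposition}

\begin{proof}
The recurrence (\ref{rec}) gives
\begin{equation}\label{fe}
(1-wc+\tau w^2)E(w)=E(qw).
\end{equation}
Write $E_m=E(q^mw)$. Replacing $w$ by $q^mw$ in (\ref{fe}), we get
\[
q^m(1-wc+\tau w^2)E_m=E_{m+1}-(1-q^m)(1-q^m\tau w^2)E_m .
\]
Multiply by $b_m=(q^{m+1};q)_\infty(q^{m+1}\tau w^2;q)_\infty$. The right side
becomes $b_mE_{m+1}-b_{m-1}E_m$, with $b_{-1}=0$. The sum over $m\ge0$
telescopes to $\lim b_mE_{m+1}=1$. Since $wq^mb_m=\beta\alpha_m$, this says
that $(J(w)-c)R=1$. Finally, $R$ commutes with $c$.
\end{proof}

\begin{theorem}\label{spectrum}
The spectrum of $c$ is $\cE$.
\end{theorem}

\begin{proof}
By Proposition \ref{res} it suffices to show that $z-c$ is not invertible for
$z$ in the interior of $\cE$.

Let $\Lambda$ act as $q^n$ on $(\C^2)^{\otimes n}$. The formulas for $l^*$ and
$r^*$ give
\[
[c,r(h)]=(1-q)\tau\Lambda,\qquad [c,r(h)^*]=-(1-q)\Lambda .
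\]
So $S=r(h)+\tau r(h)^*$ commutes with $c$. The closed span $\cH$ of the
vectors $h^{\otimes n}$, $n\ge0$, reduces $S$, and $S=c$ on $\cH$.

As in (\ref{fe}), one has
$\sum_nw^nW_n(z)/(q)_n=\prod_{j\ge0}(1-q^jwz+\tau q^{2j}w^2)^{-1}$. No factor
has a pole in $|w|\le1$, because $z$ is interior to $\cE$. Hence $W_n(z)$
decays exponentially, and
\[
k_z=\sum_{n\ge0}\frac{\overline{W_n(z)}}{(q)_n}\,h^{\otimes n}
\]
belongs to $\cH$. (For $\tau=0$ this is the coherent state of \cite{AC}.) We
have $\langle P(c)\Omega,k_z\rangle=P(z)$ for $P=W_n$, hence for every
polynomial $P$. So $k_z$ is orthogonal to $(z-S)\cH$. As $\cH$ reduces $S$,
it is orthogonal to the whole range of $z-S$.

If $z-c$ were invertible, this range would contain
$(z-S)(z-c)^{-1}\Omega=(z-c)^{-1}(z-S)\Omega=\Omega$. But
$\langle\Omega,k_z\rangle=1$.
\end{proof}

\section{Moments of the resolvent}

Take a convex $2p$-gon with vertices $1,\dots,2p$. A {\it segment} is a pair
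$d=\{i,j\}$ of distinct vertices, that is, a side or a diagonal. For $p=1$
there is just one segment. Two segments {\it cross} if their four endpoints
are distinct and interlace. A segment is {\it mixed} if its endpoints have
different parities; all sides are mixed. Put $w_i=w$ for odd $i$,
$w_i=\bar w$ for even $i$, and
\[
x_d=w_iw_j\quad\mbox{if $d=\{i,j\}$ is mixed},\qquad
x_d=\tau w_iw_j\quad\mbox{otherwise}.
\]

A {\it configuration} assigns an integer $m_i\ge0$ to each vertex and an
integer $n_d\ge0$ to each segment. Its {\it weight} is
\begin{equation}\label{wt}
q^{\crs(n)}\prod_i\alpha_{m_i}(w_i)
\prod_{d=\{i,j\}}\frac{(q^{m_i+m_j}x_d)^{n_d}}{(q)_{n_d}},
\end{equation}
where $\crs(n)=\sum n_dn_{d'}$, summed over the unordered pairs of crossing
segments. Let $Z_p$ be the total weight of all configurations. This sum
converges absolutely for $|w|<1$.

\begin{lemma}\label{mom}
For $0<|w|<1$ one has $\varphi((RR^*)^p)=|\beta(w)|^{2p}Z_p$.
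\end{lemma}

\begin{proof}
Expand the $i$-th factor by (\ref{R}), with summation index $m_i$. From
$E(q^{m_i}w)$, or its adjoint, take the term of degree $N_i$. By the Wick
theorem we must count pairings of $2p$ blocks of sizes $N_i$, with no pair
inside a block. This count is due to Ismail, Stanton and Viennot \cite{ISV}
(see \cite{BC} for such sums in the SYK model), and we recall it.

Fix the number $n_d$ of pairs joining the blocks $i$ and $j$, for each
$d=\{i,j\}$. Write $[n]!=(q)_n/(1-q)^n$. A pairing is then specified by a word
for each block, listing the destinations of its points, and by a bijection for
each $d$. Crossings between pairs with exactly one common block $i$ are the
inversions of the $i$-th word, for a suitable order of the letters. They
contribute $[N_i]!/\prod_{d\ni i}[n_d]!$. Crossings between pairs with the
same $d$ contribute $[n_d]!$. The other crossings contribute $q^{\crs(n)}$.
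The product is $q^{\crs(n)}\prod_i[N_i]!/\prod_d[n_d]!$.

It remains to multiply by the covariances, which are $1-q$ for a pair along a
mixed segment and $(1-q)\tau$ for any other pair, and by
$\prod_i(q^{m_i}w_i)^{N_i}/(q)_{N_i}$. Since $\sum N_i=2\sum n_d$, the result
is (\ref{wt}).
\end{proof}

Call a segment $d$ {\it occupied} if $n_d\ge1$. Call $d=\{i,j\}$ {\it open} if
it is mixed and occupied, $m_i=m_j=0$, and no occupied segment crosses it.
Summation over the value $n_d$ on an open segment gives, by Euler's identity
\cite{GR}, the factor
\begin{equation}\label{t}
t=\sum_{n\ge1}\frac{|w|^{2n}}{(q)_n}=\frac1{(|w|^2;q)_\infty}-1,
\end{equation}
which has a pole at $|w|=1$. We show that this is the only source of
divergence at the edge.

For $p\ge2$ and a set $A$ of sides, let $F_{p,A}$ be the total weight of the
configurations that have no open segments and satisfy $n_d=m_i=m_j=0$ for all
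$d=\{i,j\}\in A$. Let $F_1$ be the total weight of the configurations with
$p=1$ whose segment is not open. Put
\[
\cF(\eta,s)=F_1\eta^2+\sum_{p\ge2}\frac{(-1)^{p-1}}p
\sum_AF_{p,A}\,s^{|A|}\eta^{2p-|A|}.
\]
Choose $\kappa\in(0,1)$ with $\tau<\kappa^2$ and $|q|<\kappa^6$.

\begin{lemma}\label{conv}
The series defining $\cF$ converges for $|w|<\kappa^{-1/2}$ and small
$|\eta|$, $|s|$, to a real-valued real analytic function of $(q,w,\eta,s)$.
The coefficient of $s^4$ in $\cF$ is $-V/2$, where
\begin{equation}\label{V}
V=V(w)=\frac{(\tau^2|w|^4;q)_\infty}{|(\tau w^2;q)_\infty|^2}>0 .
\end{equation}
\end{lemma}

\begin{proof}
Regard $q$, $w$, $\bar w$ as independent complex variables with
$|q|<\kappa^6$ and $|w|,|\bar w|<\kappa^{-1/2}$. Put
$B=(\kappa;\kappa)_\infty^{-2}$. Then $|\alpha_m|\le B\kappa^m$ and
$|(q)_n|^{-1}\le B$.

Consider a configuration with no open segments, and an occupied segment
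$d=\{i,j\}$. If $d$ is not mixed, or if $m_i+m_j\ge1$, then
$|q^{m_i+m_j}x_d|\le\kappa$. Let $D$ be the set of the other occupied
segments. For $d\in D$ we have $|x_d|\le\kappa^{-1}$, and $d$ is crossed by
some occupied $d'$. Since $n_d\le n_dn_{d'}$, we get
$\sum_{d\in D}n_d\le2\crs(n)$. Therefore
\[
|q|^{\crs(n)}\le\kappa^{2\crs(n)}\prod_{d\in D}\kappa^{2n_d}.
\]
Let $\Gamma$ be the set of all occupied segments, and $\crs\Gamma\le\crs(n)$
the number of crossing pairs in $\Gamma$. The modulus of (\ref{wt}) is at most
\[
\kappa^{2\crs\Gamma}\prod_iB\kappa^{m_i}\prod_{d\in\Gamma}B\kappa^{n_d}.
\]
With $B_1=B/(1-\kappa)$, the sum of these bounds is at most
$B_1^{2p}\sum_\Gamma B_1^{|\Gamma|}\kappa^{2\crs\Gamma}$. By Lemma A.1 of the
Appendix this is at most $C^p$, with $C$ depending only on $\kappa$. So $\cF$
is holomorphic in all its variables when $|\eta|+|s|<C^{-1/2}$.

Now let $q,\eta,s$ be real and $\bar w$ conjugate to $w$. Complex conjugation
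acts on weights as the rotation of the polygon by one step, so $\cF$ is real.

If $p=2$ and $A$ consists of all four sides, only the two diagonals can be
occupied, and they are not mixed. By Euler's identity and the $q$-binomial
theorem \cite{GR},
\[
F_{2,A}=\sum_{j,k\ge0}\frac{(\tau w^2)^j(\tau\bar w^2)^kq^{jk}}{(q)_j(q)_k}
=\frac1{(\tau\bar w^2;q)_\infty}\sum_{j\ge0}
\frac{(\tau\bar w^2;q)_j}{(q)_j}(\tau w^2)^j=V .
\]
\end{proof}

The generating function of the moments,
\[
\cZ(\eta)=\sum_{p\ge1}\frac{(-1)^{p-1}}pZ_p\,\eta^{2p},
\]
is recovered from $\cF$ by the usual Legendre transform that sums over trees.

\begin{proposition}\label{tree}
Let $0<|w|<1$. Let $s=s(\eta)$ be the unique formal power series without
constant term such that
\begin{equation}\label{s}
s=t\big(\eta+\tfrac12\partial_s\cF(\eta,s)\big).
\end{equation}
Then
\begin{equation}\label{dZ}
\tfrac12\cZ'(\eta)=s+\tfrac12\partial_\eta\cF(\eta,s).
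\end{equation}
If $t\ne0$, then
\begin{equation}\label{Z}
\cZ(\eta)=\cF(\eta,s)+2\eta s-s^2/t .
\end{equation}
\end{proposition}

\begin{proof}
The solution of (\ref{s}) is unique because $\partial_s\cF$ has no terms of
degree less than 3.

Mark one side $d_0$ of the polygon as the root. The rotations and reflections
that preserve the parity of vertices preserve the weights, and they act
transitively on the sides. So the choice of $d_0$ is immaterial, and
\begin{align*}
\tfrac12\partial_s\cF&=\sum_{p\ge2}(-1)^{p-1}\sum_{A\ni d_0}
F_{p,A}\,s^{|A|-1}\eta^{2p-|A|},\\
\tfrac12\partial_\eta\cF&=F_1\eta+\sum_{p\ge2}(-1)^{p-1}\sum_{A\not\ni d_0}
F_{p,A}\,s^{|A|}\eta^{2p-|A|-1}.
\end{align*}
The series $\frac12\cZ'$ is the sum over all $p$ and all configurations of the
weight multiplied by $(-1)^{p-1}\eta^{2p-1}$. Let $\tilde s$ be the part of
this sum in which $d_0$ is open. The terms with $p=1$ contribute $t\eta$ to
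$\tilde s$ and $F_1\eta$ to $\frac12\cZ'-\tilde s$.

Let $p\ge2$. The open diagonals are mixed and do not cross each other. They
cut the polygon into faces, each having an even number, at least four, of
vertices of alternating parity. No occupied segment crosses an open diagonal,
and at the endpoints of an open diagonal we have $m_i=0$ and $\alpha_0=1$. So
the weight factors along open diagonals, and whether any other segment is open
depends only on the data in its own face. The number $p-1$ is additive under
such a cut, so the sign factors as well.

Consider the face adjacent to $d_0$, and let $A$ be the set of its open sides.
Let $d\ne d_0$ be a side of this face. If $d\notin A$, then $d$ is a side of
the polygon and accounts for one factor $\eta$. If $d\in A$, then $d$ and the
part of the polygon behind it form an arbitrary configuration with open root
$d$; this configuration has $p=1$ when $d$ is a side of the polygon. It
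accounts for a factor $\tilde s$. The root gives a factor $t$ if it is open,
and the remaining data of the face give $F_{p',A}$, where $2p'$ is the number
of its vertices. Hence
\[
\tilde s=t\eta+\tfrac t2\,\partial_s\cF(\eta,\tilde s),\qquad
\tfrac12\cZ'-\tilde s=\tfrac12\partial_\eta\cF(\eta,\tilde s).
\]
Thus $\tilde s=s$, and (\ref{dZ}) holds. By (\ref{s}) and (\ref{dZ}), the two
sides of (\ref{Z}) have the same derivative in $\eta$. Both vanish at
$\eta=0$.
\end{proof}

\section{Brown measure near the edge}

For $q=0$ the measure $\mu$ has the constant density $1/(\pi(1-\tau^2))$ on
$\cE$ (see \cite{BL}). Our main result is that the jump persists for every
$q$.

\begin{theorem}\label{edge}
Let $-1<q<1$ and $0\le\tau<1$. There is a neighbourhood $O$ of $\partial\cE$
and a positive real analytic function $\varrho$ on $O$ such that the
restriction of $\mu$ to $O$ has density $\varrho\cdot{\bf1}_\cE$ with respect
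to the Lebesgue measure. For $|w|=1$,
\begin{equation}\label{main}
\varrho(w^{-1}+\tau w)=
\frac{(q;q)_\infty^2\,|(q\tau w^2;q)_\infty|^2}{\pi\,(\tau^2;q)_\infty}.
\end{equation}
\end{theorem}

\begin{proof}
Let $w$ range over an annulus $\big||w|-1\big|<\delta$, where $\delta$ will be
decreased as needed. By (\ref{t}), the function $1/t$ extends to this annulus
as the real analytic function
\begin{equation}\label{lam}
\lambda(w)=\frac{(|w|^2;q)_\infty}{1-(|w|^2;q)_\infty}
=(q)_\infty(1-|w|^2)+O\big((1-|w|^2)^2\big).
\end{equation}
It has the sign of $1-|w|$.

{\it Step 1: a parametrization that is regular at the edge.} Write (\ref{s})
as
\begin{equation}\label{crit}
\eta-\lambda s+\tfrac12\partial_s\cF(\eta,s)=0 .
\end{equation}
At $\eta=s=0$ the derivative of the left side in $\eta$ is 1. By Lemma
\ref{conv} and the implicit function theorem, (\ref{crit}) can be solved for
$\eta$, for small $s$ and all $w$ in the annulus. The left side is odd in
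$(\eta,s)$, so the solution has the form
\[
\eta=sK(w,y),\qquad y=s^2,
\]
with $K$ real analytic near $y=0$. Comparing the coefficients of $s$ and $s^3$
gives
\[
K(w,0)=\lambda(w),\qquad \partial_yK(w,0)=V(w)\quad\mbox{if }|w|=1 .
\]
Substitute $\eta=sK$ into $\cF(\eta,s)+2\eta s-\lambda s^2$. The result is
even in $s$, so it is a real analytic function $\Psi(w,y)$.

Since $V>0$, we can choose a small $y_1>0$, and then $\delta$, so that
$\partial_yK>0$ for $|y|\le y_1$ and $K(w,-y_1)<0<K(w,y_1)$. Then $K(w,\cdot)$
has a unique zero $y_0(w)$ in $(-y_1,y_1)$. It is real analytic in $w$, has
the sign of $|w|-1$, and satisfies
\begin{equation}\label{y0}
y_0=-\lambda/V+O(\lambda^2).
\end{equation}

{\it Step 2: the exterior potential.} For $0<|w|<1$ we have
$\partial_wU(J(w),0)=J'(w)\varphi(R)$. By (\ref{R}) and $\varphi(E)=1$, this
equals $J'\beta\sum_m\alpha_m$, which is holomorphic for
$0<|w|<\kappa^{-1/2}$. So the differential of $U(J(w),0)$ extends to a closed
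form on this larger punctured disc, and its period is zero. Hence $U(J(w),0)$
extends from $0<|w|<1$ to a harmonic function $H(w)$ on
$0<|w|<\kappa^{-1/2}$.

{\it Step 3: continuation across the edge.} The set
\[
{\mathcal D}=\big\{(w,y):\ \big||w|-1\big|<\delta,\ \
\max(0,y_0(w))<y<y_1\big\}
\]
is open and connected. The function $\eps(w,y)=\sqrt y\,K(w,y)/|\beta(w)|$ is
positive and real analytic on it. We claim that
\begin{equation}\label{cont}
U\big(J(w),\eps(w,y)\big)=H(w)+\Psi(w,y)\qquad\mbox{on }{\mathcal D}.
\end{equation}
Both sides are real analytic on $\mathcal D$, because $U$ is real analytic
wherever $\eps>0$.

Fix $w$ in the annulus with $|w|<1$. Since $|J(w)-c|^{-2}=RR^*$, Lemma
\ref{mom} gives, for small $\eps$,
\[
U(J(w),\eps)=H(w)+\varphi\big(\log(1+\eps^2RR^*)\big)=H(w)+\cZ(|\beta|\eps).
\]
As $\lambda\ne0$, the map $s\mapsto sK(w,s^2)$ has an analytic inverse near 0.
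This inverse solves (\ref{s}), so it is the series $s(\eta)$ of Proposition
\ref{tree}. Now (\ref{Z}) gives (\ref{cont}) for small $y>0$, and by
analyticity for all $0<y<y_1$. Thus (\ref{cont}) holds on the open subset
$|w|<1$ of $\mathcal D$, and therefore on all of $\mathcal D$.

{\it Step 4: the limit $\eps\to0$.} Let $|w|\ge1$, so that $y_0(w)\ge0$. As
$y\downarrow y_0(w)$ we have $\eps(w,y)\to0$, and (\ref{cont}) gives the value
of $U(J(w),0)$. Together with Step 2 this yields
\begin{equation}\label{pot}
U(J(w),0)=
\begin{cases}H(w),&|w|<1,\\ H(w)+\psi(w),&|w|\ge1,\end{cases}
\end{equation}
where $\psi(w)=\Psi(w,y_0(w))$ is real analytic on the whole annulus. At
$y=y_0$ we have $\eta=0$. So by Lemma \ref{conv}, (\ref{y0}) and (\ref{lam}),
\[
\psi=-\lambda y_0-\tfrac12Vy_0^2+O(y_0^3)
=\frac{(q)_\infty^2}{2V}(1-|w|^2)^2+O\big((1-|w|^2)^3\big).
\]
In particular $\psi$ and its gradient vanish on the unit circle. The
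distributional Laplacian of (\ref{pot}) therefore has no mass on the circle,
and equals $\Delta\psi\cdot{\bf1}_{|w|>1}$. The map $J$ is conformal on the
annulus, so the first assertion holds with
\[
\varrho(J(w))=\frac{\partial_w\partial_{\bar w}\psi(w)}{\pi|J'(w)|^2}.
\]
For $|w|=1$ we have $\partial_w\partial_{\bar w}\psi=(q)_\infty^2/V$ and
$|J'(w)|=|1-\tau w^2|$. With (\ref{V}) this gives (\ref{main}). That value is
positive, so $\varrho>0$ on $O$ for small $\delta$.
\end{proof}

Taking $\tau=0$ and rescaling, we obtain the following.

\begin{corollary}
For every $-1<q<1$ the spectrum of the standard $q$-circular operator is the
disc $|z|\le(1-q)^{-1/2}$. Near the boundary circle its Brown measure has a
density, which jumps across the circle from $0$ to
$(1-q)(q;q)_\infty^2/\pi$.
\end{corollary}

{\sc Remark.} Formula (\ref{main}) is consistent with the self-adjoint limit.
Let $w=e^{i\theta}$, $0<\theta<\pi$. The vertical chord of $\cE$ through
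$J(w)$ has length $2(1-\tau)\sin\theta$. As $\tau\to1$, its product with
(\ref{main}) tends to
$\pi^{-1}(q;q)_\infty|(qe^{2i\theta};q)_\infty|^2\sin\theta$. This is the
density at $2\cos\theta$ of the $q$-Gaussian law on $[-2,2]$ (see \cite{BKS}).

\section{Norm of the resolvent}

For the circular operator ($q=\tau=0$), Haagerup, Kemp and Speicher
\cite{HKS} proved that $\|(z-c)^{-1}\|^2\sim\frac{27}{32}(|z|-1)^{-3}$ as
$|z|\downarrow1$. As in their work, the norm can be found from a critical
point of an inverse Cauchy transform.

\begin{theorem}\label{norm}
Let $z=J(w)$ and $|w|\uparrow1$. Then, uniformly in $\arg w$,
\[
\|(z-c)^{-1}\|^2\sim\frac{27}{32}\cdot\frac{(\tau^2;q)_\infty}{(q;q)_\infty}
\cdot\frac{|1-\tau w^2|}{\operatorname{dist}(z,\cE)^3}.
\]
\end{theorem}

\begin{proof}
Let $f(\nu)=\varphi\big((|\beta|^2|z-c|^2+\nu)^{-1}\big)$ and
$\nu_0=|\beta|^2/\|R\|^2$. The function $f$ is real analytic on
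$(-\nu_0,\infty)$. Since $\varphi$ is faithful, $\nu_0$ lies in the support of
the distribution of $|\beta|^2|z-c|^2$. So $f$ has no analytic continuation
through $-\nu_0$.

By Lemma \ref{mom}, $f(\eta^2)=\cZ'(\eta)/(2\eta)$ for small $\eta$. After the
substitution $\eta=sK$, the right side of (\ref{dZ}) becomes $sL(w,s^2)$,
where $L$ is real analytic and $L(w,0)=1+F_1\lambda$. Hence, for small $y$,
\begin{equation}\label{par}
f(\nu)=L/K,\qquad \nu=yK^2 .
\end{equation}
We have $d\nu/dy=K\cdot(K+2y\partial_yK)$. The second factor equals $\lambda$
at $y=0$, and its derivative in $y$ is $3V+O(\lambda+|y|)$. For small
$\lambda>0$ its largest negative zero is therefore
$y_c=-\lambda/(3V)+O(\lambda^2)$, and $K\ge K(w,y_c)=2\lambda/3+O(\lambda^2)>0$
on $[y_c,0]$. So $d\nu/dy>0$ on $(y_c,0]$, and (\ref{par}) continues $f$
analytically along $(\nu(y_c),0]$.

At $y_c$ we have $d\nu/dy=0$, whereas
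$K^2\partial_y(L/K)=-V+O(\lambda)\ne0$. Hence $f'$ is unbounded at $\nu(y_c)$,
and
\[
\nu_0=-\nu(y_c)=\frac{4\lambda^3}{27V}\,(1+O(\lambda)).
\]
It remains to substitute
\[
|\beta|^2V\sim\frac{(q)_\infty^2(\tau^2;q)_\infty}{|1-\tau w^2|^2},\qquad
\lambda\sim2(q)_\infty(1-|w|),\qquad
\operatorname{dist}(z,\cE)\sim|1-\tau w^2|(1-|w|).
\]
\end{proof}

\section{The whole ellipse for small $q$}

Away from the edge the case $q=0$ is stable under perturbation. We use the
Hermitian reduction and the matrix-valued $R$-transform (see \cite{BSS,Sp}).

\begin{theorem}\label{small}
For every $\tau\in[0,1)$ there is $q_0>0$ such that for $|q|<q_0$ the measure
$\mu$ has a density which is real analytic and strictly positive on the closed
ellipse $\cE$. In particular, the support of $\mu$ is $\cE$.
\end{theorem}

\begin{proof}
By Lemma \ref{conv}, all the functions in Step 1 of the proof of Theorem
\ref{edge}, and hence $\varrho$, are also analytic in $q$. So one neighbourhood
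$O$ serves for all small $|q|$. It remains to treat a closed filled ellipse
$Q$ which lies in the interior of $\cE$ and contains $\cE\setminus O$ in its
own interior.

For $\eps>0$ put
\[
{\bf c}=\begin{pmatrix}0&c\\c^*&0\end{pmatrix},\quad
b=\begin{pmatrix}i\eps&z\\\bar z&i\eps\end{pmatrix},\quad
G=({\rm id}\otimes\varphi)(b-{\bf c})^{-1}
=\begin{pmatrix}-iv&\bar g\\g&-iv\end{pmatrix}.
\]
Here $v=\frac12\partial_\eps U$ and $g=\partial_zU$. Both $b$ and $G$ lie in
the three-dimensional real space $\cV$ of matrices of this form. Inversion
preserves $\cV\setminus\{0\}$.

For large $\eps$, expand $G$ in powers of $b^{-1}$ and apply (\ref{wick}). Call
a pairing connected if its graph of crossings is connected. Separating in each
pairing the connected component of the first point, we get
\begin{equation}\label{dyson}
bG=1+\cR_q(G)G .
\end{equation}
Here $\cR_q(G)$ is the sum over $k\ge1$ of the expansions (\ref{wick}) of
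$({\rm id}\otimes\varphi)({\bf c}G{\bf c}\cdots G{\bf c})$, with $2k$ factors
$\bf c$, restricted to connected pairings.

A connected pairing of $2k$ points has at least $k-1$ crossings. The sum of
$2^{-\crs\pi}$ over all pairings of $2k$ points is at most $8^k$, since the
standard $q$-Gaussian variable with $q=1/2$ has norm $\sqrt8$ \cite{BKS}. So
for $|q|\le1/2$ the $k$-th term of $\cR_q(G)$ has norm at most
$64^k(2|q|)^{k-1}\|G\|^{2k-1}$. Thus $\cR_q(G)$ is jointly analytic for
$\|G\|<2$ and small $|q|$. The map $b^{-1}\mapsto G$ is analytic near 0 and
tangent to the identity, so the matrices $G$ with large $\eps$ fill an open
subset of $\cV$. On that subset $\cR_q(G)=b-G^{-1}\in\cV$. By analyticity,
$\cR_q$ preserves $\cV$.

Write $\bar g=g_1+ig_2$ and $\xi=(v,g_1,g_2)$. For $q=0$, equation
(\ref{dyson}) reads
\begin{equation}\label{free}
(\eps,\operatorname{Re}z,\operatorname{Im}z)=\xi/|\xi|^2+M\xi,\qquad
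M=\operatorname{diag}(-1,\tau,-\tau).
\end{equation}
For $\eps>0$ it has the solution
$\xi=(\theta+M)^{-1}(\eps,\operatorname{Re}z,\operatorname{Im}z)$, where
$\theta=|\xi|^{-2}>1$ is determined by
\[
\theta\left(\frac{\eps^2}{(\theta-1)^2}
+\frac{(\operatorname{Re}z)^2}{(\theta+\tau)^2}
+\frac{(\operatorname{Im}z)^2}{(\theta-\tau)^2}\right)=1 .
\]
The left side decreases strictly from $\infty$ to 0 on $\theta>1$. For
$z\in Q$ and $\eps\to0$ we get, uniformly, $\theta\to1$ and
\[
v^2\to1-\frac{(\operatorname{Re}z)^2}{(1+\tau)^2}
-\frac{(\operatorname{Im}z)^2}{(1-\tau)^2}>0 .
\]
So the solution is continuous on $Q\times[0,\infty)$, with $v>0$ and
$|\xi|\le1$.

The derivative of the right side of (\ref{free}) is $|\xi|^{-2}P+M$, where $P$
is the reflection in the plane orthogonal to $\xi$. Suppose it annihilates a
vector $\zeta\ne0$. Then $|\xi|^{-2}|\zeta|=|M\zeta|$, which forces $|\xi|=1$
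and $\zeta$ proportional to $(1,0,0)$. Then $P\zeta=\zeta$, that is, $v=0$, a
contradiction.

Fix a large $\eps_1$. By the implicit function theorem and compactness, the
solution extends to a solution of (\ref{dyson}) in $\cV$ that is real analytic
in $(q,z,\eps)$ near $\{0\}\times Q\times[0,\eps_1]$. For $\eps$ close to
$\eps_1$ it coincides with the true $G$, since both are fixed points of the
contraction $G\mapsto b^{-1}(1+\cR_q(G)G)$ of the unit ball. By analyticity in
$\eps$ they coincide for $0<\eps\le\eps_1$.

Hence $\partial_zU(z,\eps)$ converges uniformly on $Q$, as $\eps\to0$, to a
function $g$ that is real analytic in $(q,z)$. In the interior of $Q$ the
measure $\mu$ has the density $\pi^{-1}\partial_{\bar z}g$. For $q=0$ this is
$1/(\pi(1-\tau^2))$, so it is positive on $Q$ for small $|q|$.
\end{proof}

{\sc Example.} Let $\tau=0$. Only one connected pairing has a single crossing.
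Up to $O(q^2)$, the entries of the first row of $\cR_q(G)$ are
$-iv(1-q+q|g|^2)$ and $-qv^2\bar g$. At $\eps=0$ this gives
$g=\bar z\,(1+2q(1-|z|^2))+O(q^2)$, and the density is
\[
\pi^{-1}\big(1+2q(1-2|z|^2)\big)+O(q^2).
\]
At $|z|=1$ this agrees with (\ref{main}), as $(q;q)_\infty^2=1-2q+O(q^2)$.

\section*{Appendix. On graphs weighted by their crossings}

We use the crossing inequality \cite{ACNS}: every drawing in the plane of a
simple graph with $N$ vertices and $e\ge4N$ edges has at least $e^3/(100N^2)$
crossings.

\medskip

{\bf Lemma A.1.} {\it Let $0<\kappa<1$ and $B\ge1$. There is a constant $C$
such that for all $N\ge2$
\[
\sum_\Gamma B^{|\Gamma|}\kappa^{2\crs\Gamma}\le C^N,
\]
where $\Gamma$ runs over all sets of segments of a convex $N$-gon.}

\begin{proof}
We first show that
\[
\sum_{|\Gamma|=e}\kappa^{\crs\Gamma}\le4^{e+N}(\kappa;\kappa)_\infty^{-N}.
\tag{A.1}
\]
Visit the vertices $j=1,\dots,N$ in turn and keep a list of segments. At the
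vertex $j$, first delete from the list the segments $\{i,j\}\in\Gamma$ with
$i<j$. Then append the segments $\{j,k\}\in\Gamma$ with $k>j$, in order of
decreasing $k$. The set $\Gamma$ is determined by the number of appended
segments and the positions of the deleted ones at each step.

Suppose that $\{i,j\}$ is deleted while a later entry $\{i',j'\}$ stays. Then
$i<i'<j<j'$, so the two segments cross. For a fixed number of deletions at one
step, sum $\kappa$ to the number of such pairs over all choices of positions.
The result is a Gaussian binomial coefficient, which is at most
$(\kappa;\kappa)_\infty^{-1}$. The numbers of deletions at the $N$ steps add up
to $e$, so they can be chosen in at most $2^{e+N}$ ways. The same holds for
the numbers of appended segments. This proves (A.1).

Choose $L\ge4$ with $8B\kappa^{L^2/100}\le1$. If $e=|\Gamma|\ge LN$, the
crossing inequality gives $\crs\Gamma\ge eL^2/100$, so
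$(8B)^e\kappa^{\crs\Gamma}\le1$. Hence for every $\Gamma$
\[
B^e\kappa^{\crs\Gamma}\le(8B)^{LN}8^{-e}.
\]
Multiply by $\kappa^{\crs\Gamma}$ and sum, using (A.1). The total is at most
$2\big(4(8B)^L/(\kappa;\kappa)_\infty\big)^N$.
\end{proof}

\end{document}
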